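\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\oM}{\overline{\mathrm{M}}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\LM}{\overline{\mathrm{LM}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bnt}{\mathbf{nt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}

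\title{All wall crossings for the moduli space of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallardo and Schaffler conjectured that the first wall crossing out of the generalized Losev--Manin space is, up to normalization, the blow up at the identity of the torus, and they proved this for lines in the plane. We prove the conjecture in every dimension, without normalizing, and for the whole moduli scheme. More generally, we show that every wall crossing between the main components of the moduli spaces of weighted stable hyperplane arrangements is the blow up of an explicit product of determinantal ideals. As an application, we determine exactly when one of these compactifications dominates another.
\end{abstract}

\maketitle

\section{Introduction}
A KSBA moduli space depends on the coefficients of the pairs that it parametrizes. The general theory \cite{ABIP23,MZ23} provides a morphism each time the coefficients cross a wall, but it does not say which morphism this is. For weighted points on the line the answer is classical: each wall crossing is the blow up of the locus where certain points collide \cite{Has03}. We give the answer for Alexeev's moduli spaces of weighted stable hyperplane arrangements \cite{Ale08,Ale15}.

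Let $d\geq1$ and $n\geq d+3$. For a weight vector $\bb$, we write $\cM_\bb(\PP^d,n)$ for Alexeev's moduli scheme, which can be reducible \cite{HKT06}, and $\oM_\bb(\PP^d,n)$ for its main component. For $0<\epsilon\ll1$, Gallardo and Schaffler \cite{GS25} compared the weights
\begin{equation}
\label{eq:t-nt}
\bt=(\underbrace{1,\ldots,1}_{d+1},\epsilon,\ldots,\epsilon),\qquad
\bnt=\Big(\underbrace{1-\epsilon,\ldots,1-\epsilon}_{d+1},\frac{1+\epsilon}{n-d-1},\ldots,\frac{1+\epsilon}{n-d-1}\Big).
\end{equation}
The first gives the generalized Losev--Manin space $\LM(\PP^d,n):=\oM_\bt(\PP^d,n)$, which is toric. The identity $e$ of its torus parametrizes the arrangement in which $H_{d+2}=\ldots=H_n$ and $H_1,\ldots,H_{d+2}$ are linearly general. By \cite[Theorem~1.1]{GS25}, the normalization of $\oM_\bnt(\PP^d,n)$ agrees with $\Bl_e\LM(\PP^d,n)$ over a neighborhood of $e$, and everywhere if $d=2$. The global isomorphism for $d\geq3$ is conjectured there. Our first result proves a stronger form of this conjecture.

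\begin{theorem}[Theorem~\ref{thm:LM}]
\label{thm:mainA}
For all $d\geq1$ and $n\geq d+3$, there are isomorphisms
\[
\oM_\bnt(\PP^d,n)\cong\Bl_e\LM(\PP^d,n)\qquad\text{and}\qquad\cM_\bnt(\PP^d,n)\cong\Bl_e\cM_\bt(\PP^d,n).
\]
\end{theorem}

In \S\,\ref{sec:LM} we deduce this from a description of all the wall crossings. Let $\bw$ be a generic point of a wall $\sum_{i\in I}x_i=k$, and let $\bw^+$ be a nearby weight vector with $\sum_{i\in I}w_i^+>k$. The moduli space just below the wall is the same as the one for $\bw$. Each irreducible component of a stable pair for the weight $\bw$ comes from an arrangement $H_1,\ldots,H_n$ in $\PP^d$. We call this arrangement \emph{critical} if $\Lambda=\bigcap_{i\in I}H_i$ has codimension $k$, the pair $(\PP^d,\sum w_iH_i)$ is log canonical at the generic point of $\Lambda$, and the labeled arrangement cut out on $\Lambda$ by the other hyperplanes has no nontrivial automorphisms.

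\begin{theorem}[Theorem~\ref{thm:wall} and Lemma~\ref{lem:critical}]
\label{thm:mainB}
The morphism $\oM_{\bw^+}(\PP^d,n)\rightarrow\oM_\bw(\PP^d,n)$ is the blow up of a product $\prod_\sigma\cI_\sigma$ of determinantal ideal sheaves. Over the local ring of a point, it is the blow up of $\prod_V\mathfrak{a}(V)$, where $V$ runs over the critical arrangements of that point and $\mathfrak{a}(V)$ is generated by the $(k+1)\times(k+1)$ minors of the equations of the hyperplanes $H_i$, $i\in I$.
\end{theorem}

This is proved in \S\,\ref{sec:wall}. There we also find a numerical condition on $\bw$ which holds exactly when one factor $\cI_\sigma$ suffices. It always holds for $k=d$, and so for points on the line. Under this condition, the wall crossing of the whole moduli scheme is a base change of the blow up of a smooth variety along a smooth center.

The proof in \cite{GS25} for $d=2$ computes stable replacements using the classification of the components of the degenerate surfaces. We avoid the stable pairs and work with torus orbits in the Grassmannian. In \S\,\ref{sec:tilings} we describe a point of the moduli scheme with values in a local ring by a finite set of matrices, one for each irreducible component. The main step is then to show that all the components created by a wall crossing are determined, scheme-theoretically, by the old ones and by those attached to critical arrangements.

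As an application, we classify the morphisms between these compactifications.

\begin{theorem}[Theorem~\ref{thm:morphisms}]
\label{thm:mainC}
The natural birational map $\oM_\bb(\PP^d,n)\dashrightarrow\oM_{\bb'}(\PP^d,n)$ is a morphism if and only if
\[
\sum_{i\in I}b_i'>k\implies\sum_{i\in I}b_i>k
\]
for all $I$ and $1\leq k\leq d$ with $(|I|,k)\neq(d+1,d)$. In that case, it is a composition of blow ups as in Theorem~\ref{thm:mainB}.
\end{theorem}

The proof is in \S\,\ref{sec:morphisms}. In particular, Kapranov's compactification $\oM_{(1,\ldots,1)}(\PP^d,n)$ is obtained from $\LM(\PP^d,n)$ by an explicit sequence of blow ups which starts at $e$. For $d=1$, such constructions go back to \cite{Kap93,Has03}. For a slice of the moduli space of line arrangements, one is given in \cite{AG18}.

Several of our tools come from earlier work. The comparison of Chow quotients and toric Hilbert schemes with the system of all GIT quotients appears in \cite{KSZ91,Kap93,HS04}, and the gluing of torus orbits along matroid tilings in \cite{Kap93,Laf03,HKT06,Ale08}. Theorem~\ref{thm:tilings} is the form of these ideas that we need. Lemma~\ref{lem:VGIT} is an instance of the variation of GIT of \cite{Tha96,DH98}, written in coordinates.

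\tableofcontents

\section{Preliminaries on matroid polytopes and stable arrangements}
\label{sec:prelim}

We work over $\mathbb{C}$, set $r=d+1$ and $[n]=\{1,\ldots,n\}$, and drop $(\PP^d,n)$ from the notation. For $S\subseteq[n]$ and $x\in\mathbb{R}^n$, let $x_S=\sum_{i\in S}x_i$, let $S^c=[n]\setminus S$, and let $\one_S$ be the indicator vector of $S$. A \emph{weight vector} is $\bb\in\mathbb{Q}^n$ with $0<b_i\leq1$ and $b_{[n]}>r$. Define
\[
\Delta_\bb=\{x\mid 0\leq x_i\leq b_i,~x_{[n]}=r\},\qquad\Delta_\bb^\circ=\{x\mid 0<x_i<b_i,~x_{[n]}=r\}.
\]
For $\bb=(1,\ldots,1)$ we write $\Delta$ and $\Delta^\circ$. Interiors are taken in the hyperplane $x_{[n]}=r$.

The polytope of a matroid is the convex hull of the vectors $\one_B$, where $B$ is a basis. We use the following standard facts, for which see \cite{GGMS87}, \cite{Whi77}, and \cite[\S\,40.2]{Sch03}.

\begin{proposition}
\label{prop:matroids}
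Let $M$ be a matroid of rank $r$ on $[n]$ with rank function $\rk$ and polytope $P$.
\begin{enumerate}
\item We have $P=\{x\in\Delta\mid x_S\leq\rk(S)\text{ for all }S\}$. The affine span of $P$ is given by the equations $x_S=\rk(S)$, where $S$ runs over the connected components of $M$. For any $S$, the face $P\cap\{x_S=\rk(S)\}$ is the product of the polytopes of $M|S$ and $M/S$.
\item Every integral point of $jP$ is a sum of $j$ vertices of $P$.
\item If $y\in[0,1]^n$ satisfies $y_S\geq r-\rk(S^c)$ for all $S$, then $x\leq y$ for some $x\in P$.
\end{enumerate}
\end{proposition}

The next lemma holds for matroids of any rank on any finite set.

\begin{lemma}
\label{lem:meets}
If $M$ has no loops, then $P$ meets $\Delta_\bb^\circ$ if and only if $b_S>r-\rk(S^c)$ for all $S\neq\emptyset$.
\end{lemma}

\begin{proof}
If $x\in P\cap\Delta_\bb^\circ$, then $b_S>x_S=r-x_{S^c}\geq r-\rk(S^c)$. Conversely, apply Proposition~\ref{prop:matroids}~(3) to a vector slightly smaller than $\bb$. This gives $x\in P$ with $x_i<b_i$ for all $i$. Moving $x$ slightly into the relative interior of $P$ makes all its coordinates positive.
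\end{proof}

A matroid whose polytope meets $\Delta_\bb^\circ$ has no loops. So the collection of matroid polytopes meeting $\Delta_\bb^\circ$ depends only on
\[
\Sigma(\bb):=\{(S,s)\mid S\subseteq[n],~s\in\{1,\ldots,d\},~b_S>s\}.
\]

Let $G$ be the Grassmannian of $r$-planes in $\mathbb{C}^n$, with the action of $T=\mathbb{G}_m^n/\mathbb{G}_m$. Throughout, $(A,\mathfrak{m})$ is a Noetherian local $\mathbb{C}$-algebra. A point $V\in G(A)$ is the row space of an $r\times n$ matrix, whose columns we view as the equations of $H_1,\ldots,H_n$. The columns modulo $\mathfrak{m}$ define a matroid, with rank function $\rk_V$ and polytope $P_V$. We call $V$ \emph{connected} if its matroid is connected, that is, if $\dim P_V=n-1$.

If $B$ is a basis of $V$, we can turn the columns in $B$ into the identity matrix. Then $V$ is described \emph{in the chart $B$} by a matrix with rows indexed by $B$ and columns indexed by $B^c$. The entry $(u,v)$ is the ratio of Pl\"ucker coordinates $\pm p_{B\cup\{v\}\setminus\{u\}}/p_B$. The entries which are units form a bipartite graph on $B\sqcup B^c$, whose connected components are those of the matroid. The entries on a spanning forest of this graph can be scaled to $1$ by $T(A)$. In particular, $T$ acts freely on the connected points.

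If $S_1\subseteq\ldots\subseteq S_h$ and $V$ is generic subject to $\rk_V(S_i)\leq s_i$, then $\rk_V(S)$ is the minimum of $r$, $|S|$, and the numbers $s_i+|S\setminus S_i|$. Hence
\begin{equation}
\label{eq:Schubert}
P_V=\Delta\cap\{x_{S_1}\leq s_1,\ldots,x_{S_h}\leq s_h\}.
\end{equation}

Let $R=\bigoplus_\chi R_\chi$ be the Pl\"ucker ring, where $p_B$ has weight $\one_B\in\mathbb{Z}^n$, and put $\deg\chi=\chi_{[n]}/r$. A rational point $x\in\Delta^\circ$ defines a GIT quotient
\[
Q_x=G/\!\!/_xT=\Proj\bigoplus_{\chi\in\mathbb{Q}_{\geq0}x}R_\chi.
\]
A point $V$ is semistable if and only if $x\in P_V$, and stable if and only if $x$ is in the interior of $P_V$. A \emph{GIT wall} is a hyperplane $x_S=s$ in $\{x_{[n]}=r\}$ with $\emptyset\neq S\neq[n]$ and $s\in\mathbb{Z}$. A rational point of $\Delta^\circ$ is \emph{general} if it lies on no GIT wall, and \emph{subgeneral} if it lies on exactly one. For general $x$, the semistable locus is a $T$-torsor over $Q_x$. So $Q_x(A)$ is the set of $T(A)$-orbits of points $V\in G(A)$ with $x\in P_V$.

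We now recall the construction of the moduli space. Fix a sufficiently divisible integer $N$, and let $\Gamma_\bb$ be the monoid of integral points in the cone over $\Delta_\bb$ whose degree lies in $N\mathbb{Z}$. The \emph{weighted Grassmannian} is $G_\bb=\Proj R^\bb$, where $R^\bb=\bigoplus_{\chi\in\Gamma_\bb}R_\chi$. The varieties $G$ and $G_\bb$ share the open set of points whose polytope meets $\Delta_\bb^\circ$ \cite[\S\,5]{Ale08}. Thus they have the same semistable locus for every rational $x\in\Delta_\bb^\circ$.

\begin{definition}[{\cite[\S\S\,3, 7]{Ale08}}]
\label{def:moduli}
The projective scheme $\cM_\bb$ is the fine moduli space of stable toric varieties over $G_\bb$ with polytope $\Delta_\bb$. An $A$-point is a flat projective family $Y\rightarrow\Spec A$ with a finite $T$-equivariant morphism $Y\rightarrow G_\bb\times\Spec A$, subject to two conditions. The geometric fibers are seminormal unions of normal toric varieties. The section ring of the pullback of $\mathcal{O}(N)$ is $\cA=\bigoplus_{\chi\in\Gamma_\bb}\cA_\chi$, with each $\cA_\chi$ free of rank one. The choice of $N$ is immaterial.

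The \emph{main component} $\oM_\bb$ is the closure, with its reduced structure, of the moduli space $\mathrm{M}^\circ$ of linearly general arrangements.
\end{definition}

Alexeev constructs the family of stable pairs from $Y$, and the irreducible components of a stable pair correspond to those of $Y$. Our proofs use only Definition~\ref{def:moduli}. We will repeatedly use that a proper morphism of $\mathbb{C}$-schemes of finite type which is injective (resp.\ bijective) on $A$-points for all $A$ is a closed immersion (resp.\ an isomorphism).

\section{Tilings and points of the moduli space}
\label{sec:tilings}

In this section we describe $\cM_\bb(A)$ by matrices. Given $S\subseteq[n]$, we write a matrix in the chart $B$ in block form
\begin{equation}
\label{eq:blocks}
\begin{pmatrix}U_1&\alpha\\ \gamma&U_2\end{pmatrix},
\end{equation}
where the rows and columns in $S$ come first. Let $s=|B\cap S|$. The entries of $\gamma$ generate the ideal of $(s+1)\times(s+1)$ minors of the columns in $S$. So $P_V\subseteq\{x_S\leq s\}$ if and only if $\gamma\equiv0$ modulo $\mathfrak{m}$. Likewise, $P_V\subseteq\{x_S\geq s\}$ if and only if $\alpha\equiv0$.

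\begin{definition}
A \emph{tile} over $A$ is the $T(A)$-orbit of a connected point of $G(A)$. Let $V,V'$ be tiles such that $P_V\subseteq\{x_S\leq s\}$ and $P_{V'}\subseteq\{x_S\geq s\}$ have a common facet $F$ which meets $\Delta^\circ$. They are \emph{linked along $F$} if, in the chart given by some vertex of $F$, they have representatives
\begin{equation}
\label{eq:linked}
V=\begin{pmatrix}U_1&\alpha\\ q\beta&U_2\end{pmatrix},\qquad V'=\begin{pmatrix}U_1&q\alpha\\ \beta&U_2\end{pmatrix},\qquad q\in\mathfrak{m}.
\end{equation}
A \emph{$\bb$-tiling} over $A$ is a finite set $\cT$ of tiles, whose polytopes meet $\Delta_\bb^\circ$, such that:
\begin{enumerate}
\item every general point of $\Delta_\bb^\circ$ lies in $P_V$ for exactly one $V\in\cT$;
\item if $V\in\cT$ and $F$ is a facet of $P_V$ meeting $\Delta_\bb^\circ$, then some tile of $\cT$ is linked to $V$ along $F$.
\end{enumerate}
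We say that a tile \emph{contains} a point if its polytope does.
\end{definition}

\begin{theorem}
\label{thm:tilings}
There are morphisms $\pi_x\colon\cM_\bb\rightarrow Q_x$, for general $x\in\Delta_\bb^\circ$, such that $Y\mapsto\{\pi_x(Y)\}_x$ is a bijection from $\cM_\bb(A)$ to the set of $\bb$-tilings over $A$.
\end{theorem}

\subsection{A preliminary lemma}
If $x$ is a subgeneral point on the GIT wall $x_S=s$, we denote by $x^-,x^+$ nearby general points with $x_S^-<s<x_S^+$. The inclusions of semistable loci give morphisms $Q_{x^-}\rightarrow Q_x\leftarrow Q_{x^+}$.

\begin{lemma}
\label{lem:VGIT}
Let $Z\subseteq Q_{x^-}$ be defined by the $(s+1)\times(s+1)$ minors of the columns in $S$.
\begin{enumerate}
\item $Z$ is smooth of codimension $(r-s)(|S|-s)$, and $Q_{x^-}\times_{Q_x}Q_{x^+}=\Bl_ZQ_{x^-}$.
\item Tiles $V\in Q_{x^-}(A)$ and $V'\in Q_{x^+}(A)$ have the same image in $Q_x(A)$ if and only if they are equal, or linked along a facet containing $x$. In the second case, \eqref{eq:linked} holds in the chart given by any vertex of the facet.
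\end{enumerate}
\end{lemma}

\begin{proof}
Over the image of the stable locus in $Q_x$, both morphisms are isomorphisms, $Z$ is empty, and having the same image means being equal. Any other point of $Q_x$ is represented by a closed orbit whose polytope $F$ has $x$ in its relative interior. Since $x$ is subgeneral, $F$ spans the GIT wall, so its matroid has the two components $S$ and $S^c$.

Choose a vertex $\one_B$ of $F$. Choose also a monomial $g$ of weight in $\mathbb{Q}x$ which involves exactly the Pl\"ucker coordinates of the vertices of $F$. The affine open set $\{g\neq0\}$ is the preimage of an open subset of $Q_x$, and its points satisfy $P_V\supseteq F$. In the notation \eqref{eq:blocks}, such a point is semistable for $x^-$ if and only if $\alpha\neq0$, and for $x^+$ if and only if $\gamma\neq0$.

Among the entries corresponding to vertices of $F$, choose spanning trees for $U_1$ and $U_2$, and scale these entries to $1$. What remains of $T$ is a copy of $\mathbb{G}_m$, which fixes $U_1,U_2$ and acts on $\alpha$ and $\gamma$ with weights $1$ and $-1$. The ring of invariants is generated by the entries of
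\begin{equation}
\label{eq:invariants}
U_1,\qquad U_2,\qquad\alpha\otimes\gamma,
\end{equation}
together with the inverse of $g/p_B^{\deg g}$. Consider the chart of $Q_{x^-}\times Q_{x^+}$ in which a given entry of $\alpha$ and a given entry of $\gamma'$ equal $1$, where primes refer to the second factor. The fiber product is given by $U_1=U_1'$, $U_2=U_2'$, and $\alpha\otimes\gamma=\alpha'\otimes\gamma'$. The last equation says that $\gamma=q\gamma'$ and $\alpha'=q\alpha$ for a unique $q$. These are the standard charts of the blow up of $Z=\{\gamma=0\}$, which proves (1). If $V$ is not stable for $x$, then we may take for $F$ the facet of $P_V$ containing $x$, and $q\in\mathfrak{m}$. Setting $\beta=\gamma'$ gives (2).
\end{proof}

By the definition of a $\bb$-tiling, if $x\in\Delta_\bb^\circ$ is subgeneral, then the tiles containing $x^-$ and $x^+$ are equal or linked along a facet containing $x$. So they have the same image in $Q_x(A)$.

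\subsection{Proof of Theorem~\ref{thm:tilings}}

\begin{proof}
Let $Y=\Proj\cA$ be an $A$-point of $\cM_\bb$, and let $x\in\Delta_\bb^\circ$ be rational. Since the fibers of $Y$ are reduced and each $\cA_\chi$ has rank one, we have $Y/\!\!/_xT=\Spec A$. The map $Y\rightarrow G_\bb$ therefore induces a point $\pi_x(Y)\in Q_x(A)$. The same construction for the universal family gives the morphism $\pi_x$.

For general $x$, write $V_x=\pi_x(Y)$. The semistable locus $Y^{ss}(x)$ is the preimage of $G^{ss}(x)$. It is thus the pullback to $\Spec A$ of the torsor $G^{ss}(x)\rightarrow Q_x$, so $V_x$ lifts to $Y(A)$. This shows that $V_x$ does not change as $x$ moves among the general points of $P_{V_x}\cap\Delta_\bb^\circ$. It also shows that, for subgeneral $x$, both $V_{x^-}$ and $V_{x^+}$ map to $\pi_x(Y)$. By Lemma~\ref{lem:VGIT}~(2), the tiles $V_x$ form a $\bb$-tiling $\cT$.

We show that $\cT$ determines $Y$. Let $0\neq\chi\in\Gamma_\bb$, and choose $V\in\cT$ containing $\chi/\deg\chi$. Evaluation at $V$, which is defined up to a unit, factors as
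\[
R_\chi\otimes A\rightarrow\cA_\chi\rightarrow A.
\]
It is surjective by Proposition~\ref{prop:matroids}~(2). So the second map is an isomorphism, and the first is surjective with kernel $\{g\mid g(V)=0\}$. Hence $Y$ is a closed subscheme of $G_\bb\times\Spec A$ whose ideal is determined by $\cT$.

Conversely, let $\cT$ be a $\bb$-tiling. Let $K_\chi\subseteq R_\chi\otimes A$ consist of the elements vanishing at all the tiles of $\cT$. Then $K=\bigoplus_{\chi\in\Gamma_\bb}K_\chi$ is an ideal. We claim that, if $V\in\cT$ contains $z=\chi/\deg\chi$, then $g(V)=0$ already implies $g\in K_\chi$.

Choose a general point $z'\in P_V\cap\Delta_\bb^\circ$ so close to $z$ that no GIT wall strictly separates them. Join $z'$ to a general point of $\Delta_\bb^\circ$ in any other given tile, by a segment which crosses the GIT walls one at a time. Two consecutive tiles $V_i,V_{i+1}$ along the segment are linked as in \eqref{eq:linked}, with $z'_S<s$. Hence $\mu:=s\deg\chi-\chi_S\geq0$. In every monomial of $g/p_B^{\deg\chi}$, the degree in $\alpha$ exceeds the degree in $\gamma$ by $\mu$. For the representatives \eqref{eq:linked}, we obtain
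\[
g(V_{i+1})=q^\mu g(V_i),
\]
and the claim follows.

Put $\cA=(R^\bb\otimes A)/K$. By the claim and Proposition~\ref{prop:matroids}~(2), evaluation at $V$ identifies $\cA_{j\chi}$ with $A$ for all $j\geq1$. In particular, $\cA_\chi^{\otimes j}\rightarrow\cA_{j\chi}$ is an isomorphism. Therefore any geometric fiber $\overline{\cA}$ is reduced, and its quotient by any minimal prime is a toric ring with saturated weight monoid, hence normal.

To see that $\overline{\cA}$ is seminormal, let $h\neq0$ be an element of weight $\chi$ in its seminormalization. It is nonzero on some component, so $\chi\in\Gamma_\bb$. Let $g$ span $\overline{\cA}_\chi$. On each component, $h$ is a scalar multiple of $g$. The affine variety $\{g\neq0\}$ has only constant invariants, so it has a unique closed orbit. This orbit lies in every component on which $g\neq0$. Hence the scalars agree and $h\in\overline{\cA}$.

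Thus $Y=\Proj\cA$ belongs to $\cM_\bb(A)$. Every tile of $\cT$ lies in $Y(A)$, so the tiling of $Y$ is $\cT$.
\end{proof}

\subsection{Changing the weights}
By Theorem~\ref{thm:tilings}, the morphisms $\pi_x$ embed $\cM_\bb$ as a closed subscheme of the product of the finitely many distinct quotients $Q_x$. Let $\mathrm{M}_\bb\subseteq Q_x$ be the open set where $P_V\supseteq\Delta_\bb$, which is the locus of log canonical arrangements. A tiling containing such a tile $V$ equals $\{V\}$. Hence
\begin{equation}
\label{eq:interior}
\pi_x\colon\cM_\bb\rightarrow Q_x\text{ is an isomorphism over }\mathrm{M}_\bb.
\end{equation}

If $\bb'\leq\bb$, discarding the tiles which miss $\Delta_{\bb'}^\circ$ turns a $\bb$-tiling into a $\bb'$-tiling. So projection between the products of GIT quotients restricts to a \emph{reduction morphism} $\cM_\bb\rightarrow\cM_{\bb'}$. It is the identity on $\mathrm{M}^\circ$, so on main components it is the morphism of \cite[Theorem~1.4]{Ale08}.

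\begin{lemma}
\label{lem:extend}
Let $\bb'\leq\bb$. Let $\cT$ be obtained from a $\bb'$-tiling by adding finitely many tiles which meet $\Delta_\bb^\circ$ but not $\Delta_{\bb'}^\circ$. Suppose that, for each $V\in\cT$ and each facet $F$ of $P_V$ meeting $\Delta_\bb^\circ$ but not $\Delta_{\bb'}^\circ$, exactly one tile of $\cT$ is linked to $V$ along $F$. Then $\cT$ is a $\bb$-tiling.
\end{lemma}

\begin{proof}
There is also exactly one linked tile along each facet meeting $\Delta_{\bb'}^\circ$. So, for subgeneral $x\in\Delta_\bb^\circ$, linking matches the tiles which contain $x^-$ but not $x^+$ with those which contain $x^+$ but not $x^-$. The number of tiles containing a general point is therefore constant on $\Delta_\bb^\circ$. It equals $1$ on $\Delta_{\bb'}^\circ$.
\end{proof}

We recover the following form of \cite[Theorem~1.4~(1), (3)]{Ale08}.

\begin{lemma}
\label{lem:same}
If $\Sigma(\bb)=\Sigma(\bb')$, then there is an isomorphism $\cM_\bb\cong\cM_{\bb'}$ which preserves tilings.
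\end{lemma}

\begin{proof}
If $\bb'\leq\bb$, then $\bb$-tilings and $\bb'$-tilings are the same by Lemmas~\ref{lem:meets} and \ref{lem:extend}. In general, $\Sigma$ is constant on the segment from $\bb$ to $\bb'$. By compactness, it is unchanged if the coordinates of a point of the segment are lowered by less than some fixed $\eta>0$. Subdivide the segment finely, and compare consecutive points with their coordinatewise minimum.
\end{proof}

\section{Wall crossing as the blow up of a product of ideals}
\label{sec:wall}

This section proves Theorem~\ref{thm:wall}, which gives Theorem~\ref{thm:mainB}. We begin by defining the ideals.

\begin{definition}
\label{def:wall}
Let $1\leq k\leq d$ and $|I|>k$. A weight vector $\bw$ is a \emph{generic point of the wall $x_I=k$} if $w_I=k$ and $w_S\notin\mathbb{Z}$ for every other nonempty $S$. We put $J=I^c$ and $\bw^+=\bw+\delta\one_I$, where $0<\delta\ll1$.
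\end{definition}

We have $\Sigma(\bw-\delta\one_I)=\Sigma(\bw)$ and $\Sigma(\bw^+)=\Sigma(\bw)\cup\{(I,k)\}$. So the reduction morphism $\cM_{\bw^+}\rightarrow\cM_\bw$ is the wall crossing.

\begin{remark}
\label{rmk:path}
Any two weight vectors $\bb',\bb$ can be lowered slightly, without changing $\Sigma$, so that the segment joining them meets the hyperplanes $x_S=s$ one at a time. By Lemma~\ref{lem:same}, one passes from $\cM_{\bb'}$ to $\cM_\bb$ by crossing once, at a generic point, each wall in the symmetric difference of $\Sigma(\bb')$ and $\Sigma(\bb)$.
\end{remark}

\begin{definition}
\label{def:cells}
Let $D=\{a\in\mathbb{R}^J\mid0<a_j<w_j,~a_J=r-k\}$, which is nonempty because $w_J>r-k$. The hyperplanes $a_S=s$, for $\emptyset\neq S\subsetneq J$ and $s\in\mathbb{Z}$, cut $D$ into open \emph{cells}. We call $\bw$ \emph{simple} if there is only one cell. Equivalently, there is no partition $J=J_1\sqcup J_2$ with positive integers $j_1+j_2=r-k$ such that $w_{J_1}>j_1$ and $w_{J_2}>j_2$.
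\end{definition}

In particular, $\bw$ is simple if $k=d$ or $|J|=r-k+1$. It is not simple if $d=2$, $n=6$, $I=\{1,2\}$, $k=1$, and $w_3,\ldots,w_6$ are close to $1$.

For each cell $\sigma$, choose $a\in\sigma$ such that $z^\sigma=(\bw|_I,a)$ is subgeneral. This is possible because $\bw$ is generic. The point $z^\sigma$ lies on the GIT wall $x_I=k$, in $\Delta_{\bw^+}^\circ$, and on the boundary of $\Delta_\bw$. So we can take the nearby general points to be $z^{\sigma,-}\in\Delta_\bw^\circ$ and $z^{\sigma,+}\in\Delta_{\bw^+}^\circ$. Write $Q_\sigma$ for the quotient at $z^{\sigma,-}$. Let $Z_\sigma\subseteq Q_\sigma$ be the smooth subvariety of Lemma~\ref{lem:VGIT}, which has codimension
\[
c=(r-k)(|I|-k).
\]
Let $\cI_\sigma$ be the ideal sheaf on $\oM_\bw$ of the preimage of $Z_\sigma$. By Lemma~\ref{lem:VGIT}, the tiles containing $z^{\sigma,-}$ and $z^{\sigma,+}$ define a morphism $\cM_{\bw^+}\rightarrow\Bl_{Z_\sigma}Q_\sigma$. Together with the reduction morphism, these give
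\[
\Phi\colon\cM_{\bw^+}\longrightarrow\cM_\bw\times_{\prod_\sigma Q_\sigma}\prod_\sigma\Bl_{Z_\sigma}Q_\sigma.
\]

\begin{theorem}
\label{thm:wall}
Let $\bw$ be a generic point of the wall $x_I=k$.
\begin{itemize}
\item[(i)] The morphism $\Phi$ is a closed immersion, and $\oM_{\bw^+}\rightarrow\oM_\bw$ is the blow up of $\prod_\sigma\cI_\sigma$.
\item[(ii)] If $\bw$ is simple, then $\Phi$ is an isomorphism.
\item[(iii)] If $\bw$ is not simple, then for no $\sigma$ is $\oM_{\bw^+}\rightarrow\oM_\bw$ an isomorphism away from the zero locus of $\cI_\sigma$. In particular, it is not the blow up of a single $\cI_\sigma$.
\end{itemize}
\end{theorem}

\subsection{Preliminary lemmas}
A matroid polytope meeting $\Delta_{\bw^+}^\circ$ is called \emph{old} if it meets $\Delta_\bw^\circ$, and \emph{new} otherwise. We use these words for tiles and for facets.

\begin{lemma}
\label{lem:new}
Let $M$ be a matroid whose polytope $P$ is new. Then $\rk(J)=r-k$, so $P\subseteq\{x_I\geq k\}$. The face $E=P\cap\{x_I=k\}$ is the product $E_I\times E_J$ of the polytopes of $M/J$ and $M|J$. The matroid $M/J$ is connected, $\bw|_I\in E_I$, and $E_J$ meets $D$. In particular, $E$ meets $\Delta_{\bw^+}^\circ$.
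\end{lemma}

\begin{proof}
By Lemma~\ref{lem:meets}, we have $w_S^+>r-\rk(S^c)$ for all $S\neq\emptyset$. As $\bw$ is generic, it follows that
\begin{equation}
\label{eq:ineq}
w_S>r-\rk(S^c)\qquad\text{for all }S\neq\emptyset,I.
\end{equation}
Since $P$ is new, this inequality fails for $S=I$. Hence $\rk(J)=r-k$.

For $S\subseteq I$, we obtain $w_{I\setminus S}\leq\rk(S^c)-(r-k)=\rk_{M/J}(I\setminus S)$. So $\bw|_I\in E_I$. No nonempty proper subset of $I$ has integral weight, so $M/J$ is connected. For $\emptyset\neq S\subseteq J$, applying \eqref{eq:ineq} to $I\cup S$ gives $w_S>r-k-\rk(J\setminus S)$. By Lemma~\ref{lem:meets} for $M|J$, the polytope $E_J$ meets $D$.
\end{proof}

Note that $E_J$ contains every cell that it meets. In particular, a new facet lying in $\{x_I=k\}$ contains $z^\sigma$ for some $\sigma$.

The next lemma computes the ideals $\cI_\sigma$ locally. For a tile $V$ over $A$, let $\mathfrak{a}(V)\subseteq A$ be the ideal of $(k+1)\times(k+1)$ minors of the columns in $I$. An old tile is \emph{critical} if its reduction modulo $\mathfrak{m}$ is critical in the sense of the introduction. In terms of its matroid $M$, this means that $\rk(I)=k$, that $\bw|_I$ lies in the polytope of $M|I$, and that $M/I$ is connected and has no loops.

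\begin{lemma}
\label{lem:critical}
Let $\cT$ be the tiling of a point of $\oM_\bw(A)$. Then
\[
\prod_\sigma\cI_\sigma\cdot A=\prod_{V\in\cT\text{ critical}}\mathfrak{a}(V)^{n_V}
\]
for some integers $n_V\geq1$.
\end{lemma}

\begin{proof}
We have $\cI_\sigma\cdot A=\mathfrak{a}(V)$, where $V$ is the tile containing $z^{\sigma,-}$, and hence $z^\sigma$. If this ideal is proper, then $\rk_V(I)=k$, and the subgeneral point $z^\sigma$ lies on the face $P_V\cap\{x_I=k\}$. This face is therefore a facet, and $V$ is critical.

Conversely, let $V\in\cT$ be critical with matroid $M$. As above, $M|I$ is connected, so $P_V\cap\{x_I=k\}$ is a facet. Since $V$ is old, for $\emptyset\neq S\subseteq J$ we have
\[
w_S>r-\rk(S^c)=r-k-\rk_{M/I}(J\setminus S).
\]
By Lemma~\ref{lem:meets}, the polytope of $M/I$ meets $D$. So the facet is new and contains some $z^\sigma$. Then $V$ contains $z^{\sigma,-}$.
\end{proof}

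The blow up of a product of ideals is unchanged when the factors are replaced by positive powers. So Lemma~\ref{lem:critical} and Theorem~\ref{thm:wall}~(i) give the local statement in Theorem~\ref{thm:mainB}.

We come to the main difficulty. A new tile need not have a facet on $x_I=k$, and then $\Phi$ does not record it directly. For a new tile $V$ with matroid $M$, let $\ell(V)$ be the number of connected components of $M|J$. For an old tile, set $\ell(V)=0$.

\begin{lemma}
\label{lem:rigid}
Let $\cT,\cT'$ be $\bw^+$-tilings over $A$, and let $V\in\cT$ have $\ell=\ell(V)\geq2$. Suppose that $\cT'$ contains every $W\in\cT$ with $\ell(W)<\ell$. Then $V\in\cT'$.
\end{lemma}

\begin{proof}
Let $M$ be the matroid of $V$. Let $J_1,\ldots,J_\ell$ be the components of $M|J$, of ranks $j_1,\ldots,j_\ell$. Let $E$ be the face in Lemma~\ref{lem:new}, which has dimension $n-1-\ell$. Fix a vertex $\one_B$ of $E$ and a point $z\in\Delta_{\bw^+}^\circ$ in the relative interior of $E$.

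\emph{Step 1: the shape of $V$.} In the chart $B$, with the blocks ordered as $J_1,\ldots,J_\ell,I$, we have
\begin{equation}
\label{eq:star}
V\equiv\begin{pmatrix}
X_1&&0&\alpha_1\\
&\ddots&&\vdots\\
0&&X_\ell&\alpha_\ell\\
0&\cdots&0&X_0
\end{pmatrix}\pmod{\mathfrak{m}}.
\end{equation}
The diagonal blocks represent the connected matroids $M|J_i$ and $M/J$. Since $M$ is connected, every $\alpha_i$ is nonzero. The matroid $M/J_i$ is represented by deleting the $i$-th block row and column, so it is connected. Therefore $F_i=P_V\cap\{x_{J_i}=j_i\}$ is a facet containing $E$.

An inequality $x_S\leq\rk(S)$ can be an equality at $z$ only if $S$ is a union of some of $I,J_1,\ldots,J_\ell$. If such an $S$ contains $I$, then equality forces $S=[n]$, because all the $\alpha_i$ are nonzero. Hence, near $z$, the polytope $P_V$ coincides with the cone
\[
C=\{x_{J_1}\leq j_1,\ldots,x_{J_\ell}\leq j_\ell\}.
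\]

\emph{Step 2: the neighbors of $V$ lie in $\cT'$.} Let $V_i\in\cT$ be linked to $V$ along $F_i$, so that $P_{V_i}\subseteq\{x_{J_i}\geq j_i\}$. Suppose that $\ell(V_i)\geq\ell$. Then $V_i$ is new, and the face $P_{V_i}\cap\{x_I=k\}$ contains $E$ and has dimension $n-1-\ell(V_i)\leq\dim E$. So it has the same affine span as $E$, and $x_{J_i}=j_i$ on it. By Lemma~\ref{lem:new}, every basis of the restriction of $V_i$ to $J$ then has exactly $j_i$ elements in $J_i$. This gives $\rk_{V_i}(J_i)=j_i$ and $P_{V_i}\subseteq\{x_{J_i}=j_i\}$, which is impossible for a tile. Thus $\ell(V_i)<\ell$, and $V_i\in\cT'$ for all $i$.

\emph{Step 3: one tile of $\cT'$ is linked to both $V_1$ and $V_2$.} Let $V'\in\cT'$ be linked to $V_1$ along $F_1$, and let $\Omega\subseteq\Delta_{\bw^+}^\circ$ be a small ball around $z$. The convex set $\mathrm{Int}(P_{V'})\cap\Omega$ meets the interior of $C$, so $V'\neq V_i$ for all $i$. As $\cT'$ is a tiling, this set is disjoint from each $P_{V_i}$, hence from each $F_i$, hence from the boundary of $C$. It is therefore contained in $C$. Since $z\in P_{V'}$, convexity gives $P_{V'}\subseteq C$.

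So $V'$ also has the shape \eqref{eq:star}. Its diagonal blocks have their units in the same positions as those of $V$, because these positions are read off from the vertices of the common facet $F_1$. By the argument of Step~1, $P_{V'}$ coincides with $C$ near $z$. Thus $V'$ and $V_2$ are the tiles of $\cT'$ on the two sides of a subgeneral point of $F_2$ near $z$. They are linked along $F_2$.

\emph{Step 4: $V'=V$.} Choose a spanning tree of unit entries in each diagonal block of $V$, and a unit entry $\tau_i$ in each $\alpha_i$. Together these form a spanning tree on $[n]$. Each of these entries corresponds to a vertex of $F_1$ or $F_2$, so it is a unit for $V'$ as well. Take the representatives of $V$ and $V'$ in which they all equal $1$.

Write both matrices as in \eqref{eq:blocks} for $S=J_1$. Removing $\tau_1$ from our tree leaves spanning trees for the two diagonal blocks. Since $V$ and $V'$ are both linked to $V_1$, they have the same invariants \eqref{eq:invariants}:
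\[
U_1=U_1',\qquad U_2=U_2',\qquad\alpha\otimes\gamma=\alpha'\otimes\gamma'.
\]
The entry $\tau_1$ equals $1$ in both $\alpha$ and $\alpha'$, so $\gamma=\gamma'$. Hence the two matrices agree outside the rows $B\cap J_1$. The same argument with $V_2$ shows that they agree outside the rows $B\cap J_2$. So they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wall}}

\begin{proof}[Proof of part (i)]
Let $\cT,\cT'$ be $\bw^+$-tilings over $A$ with the same image under $\Phi$. We show by induction on $\ell(V)$ that each $V\in\cT$ lies in $\cT'$. The old tiles are recorded by the map to $\cM_\bw$. If $\ell(V)=1$, then $P_V\cap\{x_I=k\}$ is a new facet by Lemma~\ref{lem:new}, so it contains some $z^\sigma$. Then $V$ is the tile containing $z^{\sigma,+}$, which is recorded by the map to $\Bl_{Z_\sigma}Q_\sigma$. The case $\ell(V)\geq2$ is Lemma~\ref{lem:rigid}. By symmetry $\cT=\cT'$, so $\Phi$ is a closed immersion.

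Consequently, $\oM_{\bw^+}$ is the closure of the graph of $\mathrm{M}^\circ\rightarrow\prod_\sigma\Bl_{Z_\sigma}Q_\sigma$ in $\oM_\bw\times\prod_\sigma\Bl_{Z_\sigma}Q_\sigma$. For one factor, the closure of the graph is the blow up of $\cI_\sigma$. The closure of $\mathrm{M}^\circ$ in the fiber product of these blow ups over $\oM_\bw$ is, by the Segre embedding, the blow up of $\prod_\sigma\cI_\sigma$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Write $z=z^\sigma$ for the only cell $\sigma=D$. Let $F$ be a new facet of any tile, and apply Lemma~\ref{lem:new} to $F$. The factor $E_J$ meets $D$, so it contains $D$. Thus $\dim E=n-2$ and $F=E$. So every new facet lies in $\{x_I=k\}$ and contains $z$.

An $A$-point of the target of $\Phi$ consists of a $\bw$-tiling $\cT$ and a tile $V^+$ containing $z^+$, which is equal or linked to the tile $V^-\in\cT$ containing $z^-$. An old tile with a new facet contains $z^-$. So no tile of $\cT$ other than $V^-$ has a new facet.

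If $V^+=V^-$, then $z$ is in the interior of $P_{V^-}$, and there are no new facets at all. Otherwise $V^+$ is new, and the only new facet of a tile of $\cT\cup\{V^+\}$ is the one along which $V^-$ and $V^+$ are linked. In both cases, $\cT\cup\{V^+\}$ is a $\bw^+$-tiling by Lemma~\ref{lem:extend}, and it maps to the given point. With part~(i), this shows that $\Phi$ is bijective on $A$-points.
\end{proof}

\begin{proof}[Proof of part (iii)]
Take $J_1,J_2,j_1,j_2$ as in Definition~\ref{def:cells}. After exchanging the indices if necessary, we have $a_{J_1}<j_1$ on $\sigma$, and $a_{J_1}>j_1$ on another cell $\sigma'$. Choose $B$ with $j_1,k,j_2$ elements in $J_1,I,J_2$ respectively. With the blocks in this order, consider
\[
V=\begin{pmatrix}X&\alpha_1&\alpha_2\\ q\beta_1&Y_1&Y_2\\ q\beta_2&y&Y_3\end{pmatrix},\qquad
V'=\begin{pmatrix}X&q\alpha_1&q\alpha_2\\ \beta_1&Y_1&Y_2\\ \beta_2&y&Y_3\end{pmatrix}.
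\]
All the blocks are nonempty. Regard $q$ and the entries of $X,Y_i,\alpha_i,\beta_i,y$ as independent variables. Let $A$ be the localization of the polynomial ring in these variables at the prime ideal $(q,y)$. By \eqref{eq:Schubert},
\[
P_V=\Delta\cap\{x_{J_1}\leq j_1,~x_{J_1}+x_I\leq j_1+k\},\qquad P_{V'}=\Delta\cap\{x_{J_1}\geq j_1,~x_I\leq k\}.
\]
Since $x_I<k$ on $\Delta_\bw^\circ$, these polytopes cut $\Delta_\bw^\circ$ into its two halves along $x_{J_1}=j_1$. So $\{V,V'\}$ is a $\bw$-tiling. The resulting map $\Spec A\rightarrow\cM_\bw$ sends the generic point to $\mathrm{M}^\circ$ by \eqref{eq:interior}, so it factors through $\oM_\bw$. We have
\[
\cI_\sigma\cdot A=\mathfrak{a}(V)=(\alpha_1,y)=A,\qquad\cI_{\sigma'}\cdot A=\mathfrak{a}(V')=(q\alpha_1,y)=\mathfrak{m}.
\]
The image of the closed point is therefore outside the zero locus of $\cI_\sigma$. The product of all the ideals pulls back to a positive power of $\mathfrak{m}$, which is not principal because $\dim A\geq2$. So the blow up is not an isomorphism over that point.
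\end{proof}

\begin{remark}
\label{rmk:boundary}
The points of $\mathrm{M}_\bw$ which are not log canonical for $\bw^+$ lie in the zero locus of every $\cI_\sigma$. So part~(iii) shows that a non-simple wall crossing also modifies the boundary away from the closure of this locus. For non-simple $\bw$, we do not give equations for the image of the whole scheme under $\Phi$. Part~(ii) cannot hold for all walls, since it would make every reduction morphism surjective, and Shin \cite{Shi13} found one which is not.
\end{remark}

\section{The case of the Losev--Manin space}
\label{sec:LM}

We now specialize to the weights \eqref{eq:t-nt} and obtain Theorem~\ref{thm:mainA}. Let $L=\{d+2,\ldots,n\}$ and $m=|L|\geq2$, and take a rational number $0<\epsilon<1/(rm)$.

\begin{theorem}
\label{thm:LM}
The scheme $\cM_\bt$ is smooth at $e$, and there are isomorphisms $\cM_\bnt\cong\Bl_e\cM_\bt$ and $\oM_\bnt\cong\Bl_e\LM$ which are the identity on $\mathrm{M}^\circ$.
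\end{theorem}

We first identify the wall, as in \cite[Lemma~3.6]{GS25}.

\begin{lemma}
\label{lem:one-wall}
We have $\Sigma(\bnt)=\Sigma(\bt)\sqcup\{(L,1)\}$.
\end{lemma}

\begin{proof}
Let $h=|S\setminus L|$ and $l=|S\cap L|$. The sums of $\bt$ and $\bnt$ over $S$ are
\[
h+l\epsilon\qquad\text{and}\qquad h-h\epsilon+\frac{l(1+\epsilon)}{m}.
\]
Note that $h\epsilon<1/m$. If $l=0$, both sums lie in $(h-1,h]$. If $0<l<m$, or if $l=m$ and $h\geq1$, both lie in $(h,h+1]$. In the remaining case $S=L$, they lie in $(0,1)$ and $(1,2)$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LM}]
By Lemma~\ref{lem:one-wall} and Remark~\ref{rmk:path}, there is a generic point $\bw$ of the wall $x_L=1$ with $\cM_\bt\cong\cM_\bw$ and $\cM_\bnt\cong\cM_{\bw^+}$. Here $k=1$ and $|J|=r$, so $\bw$ is simple. Writing $Z\subseteq Q$ for $Z_\sigma\subseteq Q_\sigma$, Theorem~\ref{thm:wall}~(ii) gives
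\[
\cM_\bnt\cong\cM_\bt\times_Q\Bl_ZQ.
\]

A point of $Z$ is a connected arrangement with $H_{d+2}=\ldots=H_n$. The equations of $H_1,\ldots,H_{d+2}$ span a space of dimension $d+1$, so they satisfy a unique linear relation. By connectedness, this relation involves all of them. So these hyperplanes are linearly general, and the point is $e$. Conversely, the polytope of $e$ is $\Delta\cap\{x_L\leq1\}$, which contains $\Delta_\bw$. Thus $e\in Z\cap\mathrm{M}_\bw$. Since $Z$ is smooth, it is the reduced point $e$.

By \eqref{eq:interior}, the morphism $\cM_\bt\rightarrow Q$ is an isomorphism over a neighborhood of $e$ in the smooth variety $Q$. Hence the fiber product is $\Bl_e\cM_\bt$. Taking the closures of $\mathrm{M}^\circ$ gives the statement for the main components.
\end{proof}

\begin{remark}
The proof does not use normality of $\LM$. Since $e$ is a smooth point, blowing it up commutes with normalization. So the theorem also gives the isomorphism of normalizations conjectured in \cite{GS25}.
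\end{remark}

\section{Morphisms between the compactifications and Kapranov's space}
\label{sec:morphisms}

Call a pair $(I,k)$ \emph{essential} if $(|I|,k)\neq(d+1,d)$. For $|I|>k$, this means that $c=(r-k)(|I|-k)\geq2$. Let $\Sigma^{\mathrm{ess}}(\bb)$ be the set of essential pairs in $\Sigma(\bb)$.

\begin{theorem}
\label{thm:morphisms}
The identity of $\mathrm{M}^\circ$ extends to a morphism $\oM_\bb\rightarrow\oM_{\bb'}$ if and only if $\Sigma^{\mathrm{ess}}(\bb')\subseteq\Sigma^{\mathrm{ess}}(\bb)$. The morphism is then a composition of blow ups as in Theorem~\ref{thm:wall}, one for each element of $\Sigma^{\mathrm{ess}}(\bb)\setminus\Sigma^{\mathrm{ess}}(\bb')$. It is an isomorphism if and only if $\Sigma^{\mathrm{ess}}(\bb')=\Sigma^{\mathrm{ess}}(\bb)$.
\end{theorem}

\begin{proof}
A wall which is not essential has $k=d$ and $c=1$. Its generic points are simple and $Z_\sigma$ is a smooth divisor, so crossing it is an isomorphism by Theorem~\ref{thm:wall}~(ii). If $\Sigma^{\mathrm{ess}}(\bb')\subseteq\Sigma^{\mathrm{ess}}(\bb)$, then the path from $\bb'$ to $\bb$ in Remark~\ref{rmk:path} crosses essential walls only in the increasing direction. Theorem~\ref{thm:wall}~(i) now gives the morphism and its factorization.

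Conversely, suppose that $b_I\leq k<b_I'$ for an essential pair $(I,k)$. Then $|I|>k$ and $|I^c|>r-k$. Choose $B$ with $|B\cap I|=k$ and a general point $x\in\Delta_{\bb'}^\circ$ with $x_I>k$. For general complex matrices $U_1,U_2,\alpha,\beta$, consider the block matrices for $S=I$ given by
\[
V(u)=\begin{pmatrix}U_1&\alpha\\ u\beta&U_2\end{pmatrix},\qquad V'(u)=\begin{pmatrix}U_1&u\alpha\\ \beta&U_2\end{pmatrix}.
\]
For general $u\in\mathbb{C}$, they define the same point of $\mathrm{M}^\circ$. By \eqref{eq:Schubert}, the polytope of $V(0)$ is $\Delta\cap\{x_I\leq k\}$, which contains $\Delta_\bb$. The polytope of $V'(0)$ is $\Delta\cap\{x_I\geq k\}$, which contains $x$.

So, as $u\to0$, the limit in $\oM_\bb$ is $V(0)$, which does not depend on $\beta$. The limit in $Q_x$ is $V'(0)$, which determines $\beta$ up to a scalar. Since $\beta$ has $c\geq2$ entries, the rational map $\oM_\bb\dashrightarrow Q_x$ is not regular. It factors through $\pi_x\colon\oM_{\bb'}\rightarrow Q_x$, so $\oM_\bb\dashrightarrow\oM_{\bb'}$ is not regular either. The last assertion follows by exchanging $\bb$ and $\bb'$.
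\end{proof}

We end by showing that the wall crossing of \cite{GS25} is the first one out of $\LM$ in a precise sense.

\begin{proposition}
Suppose that the natural map $\oM_\bb\dashrightarrow\LM$ is a morphism but not an isomorphism. Then it factors as
\[
\oM_\bb\rightarrow\Bl_e\LM\rightarrow\LM,
\]
where the first arrow is a composition of blow ups as in Theorem~\ref{thm:wall}. For $n\geq5$, this applies to Kapranov's compactification $\oM_{(1,\ldots,1)}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:morphisms}, we have $\Sigma^{\mathrm{ess}}(\bt)\subsetneq\Sigma^{\mathrm{ess}}(\bb)$. So $t_S\leq s<b_S$ for some $(S,s)$. Let $h=|S\setminus L|$. The set $S$ meets $L$, since otherwise $b_S\leq h=t_S$. Hence $s\geq h+1$ and $b_L\geq b_S-h>1$. By Lemma~\ref{lem:one-wall}, we obtain $\Sigma^{\mathrm{ess}}(\bnt)\subseteq\Sigma^{\mathrm{ess}}(\bb)$, and the factorization follows from Theorems~\ref{thm:LM} and \ref{thm:morphisms}. Finally, $(L,1)$ is essential for $n\geq5$, so $\bb=(1,\ldots,1)$ satisfies the hypothesis.
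\end{proof}

\end{document}
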